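\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vf}{\varphi}
\newcommand{\amn}{\mathcal{A}_{(m,1^n)}}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Planar Baker-Akhiezer arrangements and residue duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Feigin and Johnston on arrangements of lines with at most one multiplicity different from 1. The theorem lists the arrangements which admit the Baker-Akhiezer function, gives the Hilbert series of their algebras of quasi-invariants, and characterises them by the Gorenstein property of these algebras. We obtain the Hilbert series from the orthogonality of Gegenbauer polynomials and the characterisation from the residue theorem. The second argument works for all multiplicities: a planar arrangement admits the Baker-Akhiezer function if and only if its algebra of quasi-invariants is Gorenstein.
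\end{abstract}

\maketitle

\section{Introduction}

The Baker-Akhiezer (BA) function of an arrangement of hyperplanes with multiplicities goes back to Chalykh and Veselov \cite{CV}. When it exists, it is a joint eigenfunction of a commutative ring of differential operators of Calogero-Moser type, and this ring is isomorphic to the algebra of quasi-invariants of the arrangement \cite{CV}, \cite{CSV}. Feigin and Johnston \cite{FJ} found that, for a class of planar arrangements, the existence of the BA function can be read off from this algebra. Our aim is a short proof of their result.

We begin with the definitions. A \emph{configuration} $\A$ consists of pairwise non-collinear vectors $\alpha_0,\ldots,\alpha_n\in\C^2$ with multiplicities $m_0,\ldots,m_n\in\Z_{\ge1}$. As in \cite{FJ}, we assume that $(\alpha_j,\alpha_j)\ne0$ for the standard bilinear form. Configurations are \emph{equivalent} if they differ by an orthogonal transformation and by rescaling of the vectors. Let $\Pi_j$ be the line $(\alpha_j,x)=0$, and put
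$$
\delta(x)=\prod_{j=0}^n(\alpha_j,x)^{m_j},\qquad M=\sum_{j=0}^n m_j .
$$

\begin{definition}
A function $F(x)$ is \emph{quasi-invariant at} $\Pi_j$ if $\partial_{\alpha_j}^{2k-1}F$ vanishes on $\Pi_j$ for $1\le k\le m_j$. The polynomials with this property for all $j$ form the graded algebra $Q_\A=\bigoplus_d Q_d$. We write $b_d=\dim Q_d$ and $P_\A(t)=\sum_d b_dt^d$.

A \emph{BA function} for $\A$ is a function $R(\lambda,x)e^{(\lambda,x)}$, quasi-invariant in $x$ at every $\Pi_j$, where $R$ is a polynomial in $\lambda,x\in\C^2$ with highest term $\delta(\lambda)\delta(x)$.
\end{definition}

The starting point of \cite{FJ}, and ours, is the following criterion.

\begin{theorem}[\cite{CSV}, \cite{CFV}]\label{criterion}
A configuration admits the BA function if and only if, for all $j$ and $1\le k\le m_j$, the following identities hold for $x\in\Pi_j\setminus\{0\}$:
\begin{gather}
\sum_{s\ne j}\frac{m_s(\alpha_j,\alpha_s)^{2k-1}}{(\alpha_s,x)^{2k-1}}=0,\label{first}\\
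\sum_{s\ne j}\frac{m_s(m_s+1)(\alpha_s,\alpha_s)(\alpha_j,\alpha_s)^{2k-1}}{(\alpha_s,x)^{2k+1}}=0.\label{second}
\end{gather}
\end{theorem}

Let $m,n\ge1$. A configuration has \emph{type} $(m,1^n)$ if $m_0=m$ and $m_1=\dots=m_n=1$. The configuration $\amn$ of this type is defined in \cite{FJ} by $\alpha_j=(\cos\vf_j,\sin\vf_j)$, where $\vf_0=0$ and the elementary symmetric polynomials in $e^{2i\vf_1},\ldots,e^{2i\vf_n}$ are
\begin{equation}\label{ek}
e_k=(-1)^k\binom nk\binom{m+k-1}{k}\binom{m+n-1}{k}^{-1}.
\end{equation}
The main results of \cite[Sections 2, 6, 7]{FJ} combine into one statement.

\begin{theorem}[Feigin, Johnston]\label{main}
The lines of $\amn$ are real, distinct, and placed symmetrically about $\Pi_0$. For a configuration $\A$ of type $(m,1^n)$ the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\A$ admits the BA function;
\item $\A$ is equivalent to $\amn$;
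\item the algebra $Q_\A$ is Gorenstein.
\end{enumerate}
In this case
\begin{equation}\label{series}
P_\A(t)=\frac{1-t^2+t^{n+1}+t^{n+2}+t^{2m+n}+t^{2m+n+1}-t^{2m+2n}+t^{2m+2n+2}}{(1-t^2)^2}.
\end{equation}
\end{theorem}

The Gorenstein property had been proved earlier by Feigin and Veselov for dihedral systems with constant multiplicity \cite{FV} and for planar deformed root systems \cite{FV2}, and by Etingof and Ginzburg for all Coxeter groups \cite{EG}. Later Burban and Zheglov \cite{BZ} showed that every planar $Q_\A$ is Gorenstein in codimension one, and described the canonical module when the lines are the mirrors of a dihedral group.

The only proof of Theorem \ref{main} known to us is the original one \cite{FJ} (see also \cite{J}). There the identities \eqref{second} are checked by a computation with derivatives up to order four. The numbers $b_d$ are found, one range of degrees at a time, from minors of Vandermonde type and a hypergeometric summation. The implication (c)$\Rightarrow$(b) then comes from a case analysis of the possible Hilbert series. We need none of these steps. Instead we show that both (a) and (c) amount to the identities \eqref{first}, whatever the multiplicities are.

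\begin{theorem}\label{general}
For any configuration $\A$ in $\C^2$ the following are equivalent:
\begin{enumerate}[\rm (i)]
\item the identities \eqref{first} hold for all $j$ and $1\le k\le m_j$;
\item $\A$ admits the BA function;
\item $P_\A(t^{-1})=t^lP_\A(t)$ for some $l\in\Z$;
\item the algebra $Q_\A$ is Gorenstein.
\end{enumerate}
\end{theorem}

The equivalence of (ii) and (iv) answers the planar case of a question posed in \cite[Section 8]{FJ}, and as far as we know it is new. We quote three things without proof: Theorem \ref{criterion}, Stanley's criterion for the Gorenstein property, and textbook facts on Gegenbauer and Jacobi polynomials. The first two are also quoted in \cite{FJ}. No result proved in \cite{FJ} is used.

The paper is organised as follows. In Section \ref{circle} we pass to trigonometric polynomials and show that \eqref{first} implies \eqref{second}. In Section \ref{type} we solve \eqref{first} for the type $(m,1^n)$. Formula \eqref{series} is derived in Section \ref{hilbert}. Section \ref{gorenstein}, which does not depend on Sections \ref{type} and \ref{hilbert}, treats the Gorenstein property.

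\section{Baker-Akhiezer conditions on the circle}\label{circle}

We rescale the vectors so that $\alpha_j=(\cos\vf_j,\sin\vf_j)$, where the numbers $\vf_j\in\C$ are distinct modulo $\pi$. A homogeneous function of given degree is determined by its restriction to the circle $x(\vf)=(\sin\vf,-\cos\vf)$, $\vf\in\C$, and we denote both by the same letter. Thus $(\alpha_j,x)$ becomes $\sin(\vf-\vf_j)$, and the homogeneous polynomials of degree $d$ become the space
$$
T_d=\operatorname{span}\{e^{i(d-2k)\vf}:\ 0\le k\le d\},\qquad T_d=0\ \text{ for } d<0.
$$
For $f\in T_d$ the function $e^{id\vf}f$ is a polynomial of degree at most $d$ in $e^{2i\vf}$. This gives the division rule
\begin{equation}\label{division}
f\in T_d,\quad f(\theta)=0\quad\Longrightarrow\quad f/\sin(\vf-\theta)\in T_{d-1}.
\end{equation}

Near $\vf_j$ we use the coordinate $\tau=\vf-\vf_j$. Call a function $f$, holomorphic near $\vf_j$, \emph{quasi-even at} $\vf_j$ if
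$$
f(\vf_j+\tau)-f(\vf_j-\tau)=O(\tau^{2m_j+1}).
$$
Such functions form an algebra. If $f(\vf_j)\ne0$, then $f$, $\log f$ and $f^{-2}$ are either all quasi-even or all not. Put
$$
\delta_j=\prod_{s\ne j}(\alpha_s,x)^{m_s},\qquad u_j=\sum_{s\ne j}\frac{m_s(m_s+1)}{(\alpha_s,x)^2}.
$$

\begin{lemma}\label{translate}
The space $Q_d$ consists of those $f\in T_d$ which are quasi-even at every $\vf_j$. For fixed $j$, the identities \eqref{first} with $1\le k\le m_j$ say that $\delta_j$ is quasi-even at $\vf_j$, and the identities \eqref{second} say the same of $u_j$.
\end{lemma}

\begin{proof}
Let $\sigma_j$ be the orthogonal reflection in $\Pi_j$. Quasi-invariance of $F$ at $\Pi_j$ means that $F(x)-F(\sigma_jx)=O\bigl((\alpha_j,x)^{2m_j+1}\bigr)$. Since $\sigma_jx(\vf_j+\tau)=x(\vf_j-\tau)$, a homogeneous function is quasi-invariant at $\Pi_j$ exactly when it is quasi-even at $\vf_j$. Up to non-zero constant factors, the left-hand sides of \eqref{first} and \eqref{second} are $\partial_{\alpha_j}^{2k-1}\log\delta_j$ and $\partial_{\alpha_j}^{2k-1}u_j$. Finally, $\log\delta_j$ is quasi-invariant at $\Pi_j$ if and only if $\delta_j$ is.
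\end{proof}

If $m_j=1$ then $\delta=\delta_j\sin\tau$, so $\delta''(\vf_j)=2\delta_j'(\vf_j)$. On such a line \eqref{first} therefore reads
\begin{equation}\label{simple}
\delta''(\vf_j)=0.
\end{equation}

The next proof is a local form of a familiar principle: Darboux transformations preserve trivial monodromy (cf.\ \cite{DG}, \cite{CFV}). The transformation determined by $\delta$ is used for another purpose in \cite[Section 4]{FJ}.

\begin{proposition}\label{riccati}
If all the identities \eqref{first} hold, then so do all the identities \eqref{second}. Hence $\A$ admits the BA function if and only if all the identities \eqref{first} hold.
\end{proposition}

\begin{proof}
Let $v=\delta'/\delta=\sum_s m_s\cot(\vf-\vf_s)$ and $w=v^2-v'$. Near $\vf_j$ we have $v=m_j\cot\tau+(\log\delta_j)'$ with $\log\delta_j$ quasi-even. So the odd and even parts of $v$ in $\tau$ are
$$
v_-=m_j\tau^{-1}+O(\tau),\qquad v_+=c\,\tau^{2m_j}+O(\tau^{2m_j+2})
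$$
for some constant $c$. The even part of $w$ is $v_-^2+v_+^2-v_-'=m_j(m_j+1)\tau^{-2}+O(1)$, and its odd part is
\begin{equation}\label{odd}
2v_-v_+-v_+'=(2m_jc-2m_jc)\,\tau^{2m_j-1}+O(\tau^{2m_j+1})=O(\tau^{2m_j+1}).
\end{equation}
Therefore the $\pi$-periodic function $w-\sum_s m_s(m_s+1)\sin^{-2}(\vf-\vf_s)$ has no poles. It is bounded as $|\operatorname{Im}\vf|\to\infty$, so it is constant. Thus $u_j$ differs from $w$ by an even function of $\tau$, and by \eqref{odd} it is quasi-even at $\vf_j$. Now apply Lemma \ref{translate} and Theorem \ref{criterion}.
\end{proof}

\section{Configurations of type $(m,1^n)$}\label{type}

Let $C_n^{(m)}$ be the Gegenbauer polynomial and put $G(\vf)=C_n^{(m)}(\cos\vf)$. We recall from \cite[Sections 3.3, 4.7, 4.9]{Sz} that the even function $G$ has $n$ distinct zeros in $(0,\pi)$, and that
\begin{gather}
G=\sum_{k=0}^n\binom{m+k-1}{k}\binom{m+n-k-1}{n-k}e^{i(n-2k)\vf},\label{fourier}\\
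G''+2m\cot\vf\;G'+n(n+2m)G=0,\label{ode}\\
\int_{-\pi}^{\pi}G(\vf)\cos^k\vf\,\sin^{2m}\vf\,d\vf=0\qquad(0\le k<n).\label{orth}
\end{gather}

Given a configuration of type $(m,1^n)$, we rotate it so that $\vf_0=0$. Then $\delta=p\sin^m\vf$, where
$$
p=\prod_{j=1}^n\sin(\vf-\vf_j)=\mathrm{const}\cdot\sum_{k=0}^n(-1)^ke_k\,e^{i(n-2k)\vf}.
$$
The $k$-th coefficient in \eqref{fourier}, divided by the zeroth one, equals $\binom nk\binom{m+k-1}{k}\binom{m+n-1}{k}^{-1}$. So \eqref{ek} says precisely that $p$ is proportional to $G$. In particular the lines of $\amn$ are real, distinct, and symmetric about $\Pi_0$.

The following proof is the classical argument of Stieltjes \cite[Section 6.7]{Sz}. It is used in \cite[Section 2]{FJ} in the variable $e^{2i\vf}$; for equilibria of charges on the circle see also \cite{FR}, \cite{JS}.

\begin{theorem}\label{classification}
A configuration of type $(m,1^n)$ satisfies all the identities \eqref{first} if and only if it is equivalent to $\amn$.
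\end{theorem}

\begin{proof}
Consider
$$
h=\sin\vf\;p''+2m\cos\vf\;p'+n(n+2m)\sin\vf\;p\ \in T_{n+1}.
$$
For $j\ge1$ we have $\delta''(\vf_j)=h(\vf_j)\sin^{m-1}\vf_j$. By \eqref{simple}, the identities on $\Pi_1,\ldots,\Pi_n$ say that $h$ vanishes at $\vf_1,\ldots,\vf_n$. The coefficients of $e^{\pm i(n+1)\vf}$ in $h$ contain the factor $-n^2-2mn+n(n+2m)=0$, so $h\in T_{n-1}$. By \eqref{division} these identities are thus equivalent to $h=0$, that is, to the equation \eqref{ode} for $p$.

If $p$ solves \eqref{ode}, then $(p'G-pG')\sin^{2m}\vf$ is constant. It vanishes at $\vf=0$, so $p$ is proportional to $G$. Conversely, if $p$ is proportional to $G$, then $h=0$, and the identities on $\Pi_0$ hold as well because $\delta_0=p$ is even.
\end{proof}

Although we do not need them for Theorem \ref{main}, the configurations $\A^q_{(m,\tilde m,1^n)}$ with dihedral symmetry from \cite[Section 3]{FJ} can be handled in the same way.

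\begin{proposition}\label{dihedral}
Let $m,q\ge1$, $\tilde m\ge0$, let $n$ be even, and let $p(\vf)=P_{n/2}^{(m-1/2,\,\tilde m-1/2)}(\cos2\vf)$, where $P_k^{(a,b)}$ is the Jacobi polynomial. The configuration with $\delta$ proportional to $p(q\vf)\sin^m q\vf\,\cos^{\tilde m}q\vf$ admits the BA function.
\end{proposition}

\begin{proof}
By \cite[Sections 3.3, 4.2]{Sz}, $p$ has $n$ simple zeros in $(0,\pi)\setminus\{\pi/2\}$, and
$$
p''+2(m\cot\vf-\tilde m\tan\vf)\,p'+n(n+2m+2\tilde m)\,p=0.
$$
This gives \eqref{simple} at the zeros of $p(q\vf)$. Every other zero $\vf_j$ of $\delta$ is a multiple of $\pi/(2q)$. There $\delta$ is even or odd in $\tau$, so $\delta_j$, which does not vanish at $\tau=0$, is even. Proposition \ref{riccati} applies.
\end{proof}

\section{Hilbert series for the configuration $\amn$}\label{hilbert}

We count the derivatives of quasi-invariants, since for them all the conditions become divisibility conditions.

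\begin{theorem}\label{hilb}
The Hilbert series of $Q_{\amn}$ is given by \eqref{series}.
\end{theorem}

\begin{proof}
Let $T_e^+$ be the space of even functions in $T_e$. It has the basis $\cos^{e-2k}\vf$, $0\le k\le e/2$, so $\sum_e t^e\dim T_e^+=(1-t)^{-1}(1-t^2)^{-1}$.

The configuration is symmetric under $\vf\to-\vf$, so the even and odd parts of a quasi-invariant are quasi-invariants. By \eqref{division}, the conditions on $f\in T_d$ at $\vf_1,\ldots,\vf_n$ say that $G$ divides $f'$. If $f$ is even there is no condition at $\vf_0=0$, and $f'(0)=0$ automatically. If $f$ is odd the condition at $0$ is $f'=O(\vf^{2m})$. Hence $f\in T_d$ lies in $Q_d$ if and only if $f'$ lies in
$$
W_d=G\sin\vf\;T^+_{d-n-1}\ \oplus\ G\sin^{2m}\vf\;T^+_{d-n-2m}.
$$

The image of differentiation $T_d\to T_d$ consists of the functions with zero mean over $[-\pi,\pi]$. Its kernel has dimension 1 for even $d$ and 0 for odd $d$. So it remains to decide when the mean is a non-zero functional on $W_d$.

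For odd $d$ the mean vanishes on all of $T_d$. For $d<2m+2n$ it vanishes on the first summand of $W_d$ by oddness, and on the second by \eqref{orth}. For even $d\ge2m+2n$ the space $W_d$ contains $G^2\sin^{2m}\vf$, whose mean is positive. Therefore
$$
P_{\amn}(t)=\frac1{1-t^2}+\frac{t^{n+1}+t^{2m+n}}{(1-t)(1-t^2)}-\frac{t^{2m+2n}}{1-t^2},
$$
which is \eqref{series}.
\end{proof}

\section{Gorenstein configurations on the plane}\label{gorenstein}

In this Section the multiplicities are arbitrary. The first lemma is known \cite{J}, \cite{FJ}, \cite{BZ}; we include a proof, with the same system of parameters as in \cite{FJ}.

\begin{lemma}\label{cm}
The algebra $Q_\A$ is a finitely generated Cohen-Macaulay domain of dimension $2$.
\end{lemma}

\begin{proof}
The quasi-invariants $\rho=x_1^2+x_2^2$ and $\delta^2$ are coprime. So $\C[x_1,x_2]$, and with it $Q_\A$, is a finite module over $\C[\rho,\delta^2]$. Suppose that $\rho f=\delta^2g$ with homogeneous $f,g\in Q_\A$. Then $g/\rho$ is a polynomial. It coincides with $g$ on the circle, so it lies in $Q_\A$. Thus $\rho,\delta^2$ is a regular sequence in $Q_\A$.
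\end{proof}

Stanley's criterion \cite[Theorem 4.4]{St} states that a finitely generated, positively graded Cohen-Macaulay domain of dimension $r$ over a field is Gorenstein if and only if its Hilbert series satisfies $P(t^{-1})=(-1)^rt^lP(t)$ for some $l\in\Z$. So (iii) and (iv) in Theorem \ref{general} are equivalent.

To compare (iii) with (i) we use an elementary case of Rosenlicht's residue duality for singular curves \cite[Chapter IV]{Se}. The weight $\delta^{-2}$ comes from the Gaussian form of Feigin, Halln\"as and Veselov \cite{FHV}, who showed that the residues of their integrand vanish for BA configurations. A link between that form and the Gorenstein property was suggested in \cite[Section 8]{FJ}.

Consider the algebra of jets
$$
J=\bigoplus_{j=0}^n\C[\tau]/(\tau^{2m_j}),\qquad \dim J=2M,
$$
and its subalgebra $E$ of jets all of whose components are even, so that $\dim E=M$. Taylor expansion at $\vf_0,\ldots,\vf_n$ gives a map $T_d\to J$, and $Q_d$ is the preimage of $E$. By \eqref{division} the kernel of this map is $\delta^2T_{d-2M}$. For $d\ge2M-1$ the map is therefore onto, and
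\begin{equation}\label{stable}
b_d=d+1-M\qquad(d\ge2M-1).
\end{equation}
For $d\le2M-1$ it is injective. We then regard $T_d$ as a subspace of $J$, so that $Q_d=T_d\cap E$.

Define a symmetric bilinear form on $J$ by
$$
\langle f,g\rangle=\sum_{j=0}^n\,\Res_{\vf=\vf_j}\frac{fg}{\delta^2}\,d\vf .
$$
It is well defined and non-degenerate, because $\delta^{-2}$ has a pole of order exactly $2m_j$ at $\vf_j$.

\begin{lemma}\label{duality}
If $d,e\ge0$ and $d+e=2M-2$, then $b_d=d+1-M+\dim(T_e\cap E^\perp)$.
\end{lemma}

\begin{proof}
For $f\in T_d$ and $g\in T_e$, the function $fg/\delta^2$ is $\pi$-periodic and tends to $0$ as $|\operatorname{Im}\vf|\to\infty$. So its residues in a period strip add up to zero, that is, $\langle f,g\rangle=0$. Since $\dim T_d+\dim T_e=2M$, we get $T_e=T_d^\perp$. Hence $T_e\cap E^\perp=(T_d+E)^\perp$, and this space has dimension $2M-(d+1+M-b_d)$.
\end{proof}

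\begin{lemma}\label{isotropic}
Each of the properties $1\in E^\perp$ and $E^\perp=E$ is equivalent to the set of all the identities \eqref{first}.
\end{lemma}

\begin{proof}
Since $E$ is a subalgebra and $\langle f,g\rangle=\langle1,fg\rangle$, we have $1\in E^\perp$ if and only if $E\subset E^\perp$. As $\dim E^\perp=M$, this inclusion means $E=E^\perp$.

Further, $1\in E^\perp$ says that $\tau^{2k}\delta^{-2}$ has zero residue at $\vf_j$ for all $j$ and $0\le k<m_j$. These residues are the coefficients of $\tau,\tau^3,\ldots,\tau^{2m_j-1}$ in
$$
\tau^{2m_j}\delta^{-2}=(\tau/\sin\tau)^{2m_j}\,\delta_j^{-2}.
$$
They vanish if and only if $\delta_j$ is quasi-even at $\vf_j$. Now use Lemma \ref{translate}.
\end{proof}

\begin{theorem}\label{palindromic}
We have $P_\A(t^{-1})=t^lP_\A(t)$ for some $l\in\Z$ if and only if all the identities \eqref{first} hold.
\end{theorem}

\begin{proof}
By \eqref{stable},
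$$
P_\A(t)=\frac{t^M}{(1-t)^2}+\sum_{d=0}^{2M-2}c_dt^d,\qquad c_d=b_d-\max(d+1-M,0).
$$
Thus $P_\A(t^{-1})-t^lP_\A(t)$ is the sum of $(t^{2-M}-t^{l+M})/(1-t)^2$ and a Laurent polynomial. It has a pole at $t=1$ unless $l=2-2M$. For this value of $l$ it vanishes if and only if $c_d=c_e$ whenever $d,e\ge0$ and $d+e=2M-2$. For such $d,e$ we have $e+1-M=-(d+1-M)$, so Lemma \ref{duality} gives
$$
c_d-c_e=b_d-(d+1-M)-b_e=\dim(T_e\cap E^\perp)-\dim(T_e\cap E).
$$

If the identities \eqref{first} hold, then $E^\perp=E$ by Lemma \ref{isotropic}, and all these differences vanish. Conversely, suppose that the difference vanishes for $e=0$. Since $T_0=\C\cdot1\subset E$, we get $1\in E^\perp$, and the identities \eqref{first} hold by the same lemma.
\end{proof}

Theorem \ref{general} is now proved: (i)$\Leftrightarrow$(ii) is Proposition \ref{riccati}, (i)$\Leftrightarrow$(iii) is Theorem \ref{palindromic}, and (iii)$\Leftrightarrow$(iv) follows from Lemma \ref{cm}. Together with Section \ref{type} and Theorem \ref{hilb} it gives Theorem \ref{main}.

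\section{Concluding remarks}

Lemmas \ref{duality} and \ref{isotropic} show that a single coefficient of the Hilbert series detects the BA function: $b_{2M-2}=M$ if the function exists, and $b_{2M-2}=M-1$ otherwise. For the type $(m,1^n)$ the special role of this degree was discovered in \cite[Section 6]{FJ}. The reason for it is that degree $2M-2$ is dual to the constants.

By Proposition \ref{dihedral} and Theorem \ref{general}, all the configurations $\A^q_{(m,\tilde m,1^n)}$ have Gorenstein algebras of quasi-invariants. We do not settle two further questions of \cite{FJ}: whether these configurations exhaust the planar BA configurations, and whether the BA and Gorenstein properties agree in higher dimensions. By Proposition \ref{riccati}, the first of them is a question about the identities \eqref{first} alone.

\end{document}
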